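# SUSY Gauge Theories on Foliated Three-Spheres and Sol Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop determinants of Euclidean 3D $\mathcal N=2$ gauge theories on backgrounds that preserve one supercharge and need not have any isometry. On the three-sphere we treat every transversely holomorphic foliation, compatible metric and abelian supersymmetric background, and obtain the double sine function exactly. We then treat Sol torus bundles, the one family of closed supersymmetric three-manifolds on which no metric has a Killing vector, and find the determinant for every holomorphic line bundle. For flat bundles with nontrivial holonomy on the fibre, it is a finite product of double sine functions with $b^2$ equal to the expanding eigenvalue of the monodromy. These products include the Stark–Shintani invariants of real quadratic fields.

## 1 Introduction

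Localization reduces the partition function of a 3D $\mathcal N=2$ gauge theory on the round three-sphere to a matrix integral [2, 3]. Hama, Hosomichi and Lee [1] carried this over to an ellipsoid with $U(1)\times U(1)$ isometry. They found that a chiral multiplet of R-charge $q$ and a pair of roots $\pm\alpha$ contribute

$$Z_{\rm mat}=s_b\big(\tfrac{iQ}2(1-q)-\hat\sigma\big),\qquad Z_{\rm vec}=4\sinh(\pi b\,\hat\sigma\alpha)\sinh(\pi b^{-1}\hat\sigma\alpha).\tag{1.1}$$

Here $b^2$ is the ratio of the axes, $Q=b+b^{-1}$, $\hat\sigma$ is the rescaled Coulomb parameter, and $Z_{\rm vec}$ includes the Vandermonde factor. The same functions were later obtained for a squashing with $|b|=1$ [4] and for general toric metrics [5], and the computation was extended to Seifert manifolds [6]. All these works use two supercharges whose anticommutator is a Killing vector.

A single supercharge requires only a transversely holomorphic foliation (THF) with a compatible metric [7, 8]. Closset, Dumitrescu, Festuccia and Komargodski argued, setting possible anomalies aside, that the partition function depends only on the THF and on holomorphic bundles, and does so holomorphically [9, 10]. Brunella and Ghys [11] showed that closed three-manifolds with a THF fall into six families. Five of them contain backgrounds with a Killing vector, where the known methods apply (see also [15]). The sixth consists of torus bundles with hyperbolic monodromy, or Sol manifolds. No metric on them has a Killing vector, so they cannot be deformed to a background of the kind used in [1]. To our knowledge, no one-loop determinant has been computed there.

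In this paper we dispense with the Killing vector. Section 2 describes the foliations and their line bundles. Section 3 defines the one-loop determinant $Z$ by zeta functions and proves that $Z^2$ is metric independent and holomorphic, with no counterterm. Section 4 proves (1.1), up to sign, on every supersymmetric three-sphere, including those with complex $b$ and the resonant foliations. This is the answer predicted by [9, 10], and what we add there is a direct derivation.

Section 5 gives the new determinants. Let $\lambda=e^\beta>1$ be an eigenvalue of the monodromy of a Sol manifold. A holomorphic line bundle has a flux $m$ through the fibre and a complex parameter $a$. When $m=0$ it also has a holonomy $\chi$ on the fibre. We find

$$Z^2=\begin{cases}\dfrac{\sinh^2\frac\beta2(a+1)}{\sinh^2\frac\beta2a}&m=0,\ \chi=1,\\[3mm] \exp L_\chi'(0)&m=0,\ \chi\ne1,\\[2mm] e^{i\pi\,{\rm sgn}(m)\hat\eta}\;\lambda^{|m|(a+\frac12)}&m\ne0.\end{cases}\tag{1.2}$$

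Here $L_\chi$ is a signed zeta function of a real quadratic lattice and $\hat\eta$ is an eta invariant. We also write $\exp L'_\chi(0)$ as a finite product of the functions $s_b$ at $b^2=\lambda$. Our results concern the determinants. We do not derive the sum over saddle points on Sol manifolds.

We close this section with our conventions. For ${\rm Re}\,\omega_i>0$ and $0<{\rm Re}\,z<{\rm Re}(\omega_1+\omega_2)$, put $z^*=\omega_1+\omega_2-z$ and

$$I(s;z,\omega)=\Gamma(s)\sum_{n\in\mathbb Z_{\ge0}^2}\big[(n\cdot\omega+z)^{-s}-(n\cdot\omega+z^*)^{-s}\big]=\int_0^\infty\frac{y^{s-1}\sinh\frac{(z^*-z)y}2}{2\sinh\frac{\omega_1y}2\sinh\frac{\omega_2y}2}\,dy .\tag{1.3}$$

The ratio of hyperbolic sines is odd in $y$, so $I$ continues holomorphically to $s=0$. We define $S(z|\omega)=\exp I(0;z,\omega)$, which is unchanged when $z$ and $\omega$ are rescaled by a common positive factor. The double sine function of [1] is $s_b(x)=S(\frac Q2+ix|b,b^{-1})$.

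An operator of Laplace type is a second order differential operator with positive scalar principal symbol, not necessarily self-adjoint. If it is invertible, ${\rm Det}=e^{-\zeta'(0)}$ denotes its determinant, which does not depend on the spectral cut.

## 2 Foliated Three-Manifolds, Spherical and Solvable

A THF on a closed oriented three-manifold $M$ is an involutive rank two subbundle $E\subset TM\otimes\mathbb C$ with $E+\bar E=TM\otimes\mathbb C$. Locally $E$ is spanned by a real vector along the leaves and by $\partial_{\bar z}$, where $z$ is a transverse holomorphic coordinate. A holomorphic line bundle $\mathcal L$ is a line bundle with a flat connection $\nabla$ defined along $E$. One example is the bundle $\mathcal K$ generated by $dz$.

With $\Omega^j=\Gamma(\Lambda^jE^*\otimes\mathcal L)$ we have a complex

$$\Omega^0\xrightarrow{d_0}\Omega^1\xrightarrow{d_1}\Omega^2 .\tag{2.1}$$

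In a frame $(X,Y)$ of $E$ with $[Y,X]=-\nu X-\nu'Y$, it reads

$$d_0f=(\nabla_Xf,\nabla_Yf),\qquad d_1(g_1,g_2)=(\nabla_Y+\nu)g_1-(\nabla_X-\nu')g_2 .\tag{2.2}$$

A nonzero real covector cannot vanish on $E$, so the complex is elliptic. Its index vanishes because the dimension is odd, and therefore $\dim H^1=\dim H^0+\dim H^2$.

Two holomorphic structures on the same smooth line bundle differ by a closed section of $E^*$, and they are isomorphic if that section is exact. We use this to list all line bundles in the two cases of interest.

**Three-spheres.** Up to diffeomorphism, every THF on $S^3\subset\mathbb C^2$ is obtained from a vector field

$$V=b\,z_1\partial_1+b^{-1}z_2\partial_2+\kappa\,z_2^n\partial_1,\qquad{\rm Re}\,b>0,\tag{2.3}$$

where $\kappa=0$ unless $b^2$ is the positive integer $n$, and $\kappa$ may be taken small [11, 12]. The bundle $E$ consists of the vectors in the span of $V,\partial_{\bar z_1},\partial_{\bar z_2}$ that are tangent to $S^3$. The foliations with $\kappa\neq0$ are called resonant. In all cases the Bott invariant is $-4\pi^2Q^2$ [12], so $Q^2$ is intrinsic to the THF.

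Define $\vartheta$ by $\vartheta(V)=1$ and $\vartheta(\partial_{\bar z_i})=0$. It is closed because $V$ is holomorphic. Let $\mathcal L_a$ be the trivial bundle with $\nabla=d+a\vartheta$. The form $\iota_V(dz_1\wedge dz_2)$ trivializes $\mathcal K$ and ${\rm div}\,V=Q$, so $\mathcal K=\mathcal L_Q$.

For $\kappa=0$, a frame of $E$ is

$$K=b(z_1\partial_1-\bar z_1\bar\partial_1)+b^{-1}(z_2\partial_2-\bar z_2\bar\partial_2),\qquad Y=z_2\bar\partial_1-z_1\bar\partial_2 .\tag{2.4}$$

It obeys $[K,Y]=QY$, and $\nabla_K=K+a$, $\nabla_Y=Y$. With the round measure, the spherical harmonics in $\ker Y$ are the monomials $z_1^{n_1}z_2^{n_2}$, on which $K=n_1b+n_2b^{-1}$. Those in $\ker Y^\dagger$ are their conjugates, on which $K$ has the opposite value.

At $a=0$ this gives $H^0=\mathbb C$ and $H^2=0$, so $H^1$ is one-dimensional. It is spanned by $\vartheta$, since $Kf=1$ has no solution. These statements persist for small $\kappa$, by semicontinuity of the cohomology and continuity of the harmonic projection. Every line bundle on $S^3$ is topologically trivial, so every holomorphic one is some $\mathcal L_a$.

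**Sol manifolds.** Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume $|\Lambda|$, preserved by $A={\rm diag}(\lambda,\lambda^{-1})$ with $\lambda=e^\beta>1$. Put

$$M=(\mathbb R^2/\Lambda\times\mathbb R)\big/\;(u,v,t)\sim(\lambda u,\lambda^{-1}v,t+\beta).\tag{2.5}$$

The THF has transverse coordinate $z=u+ie^t$ and global frame

$$X=e^{-t}\partial_v,\qquad Y=\partial_t-ie^t\partial_u,\qquad[Y,X]=-X .\tag{2.6}$$

Each leaf is dense in a torus fibre. The manifold is aspherical and its fundamental group has trivial centre. It therefore has no circle action [23], and no metric on it has a Killing vector.

The group $H^2(M,\mathbb R)$ is spanned by $du\wedge dv$. Hence every smooth line bundle has a unitary connection $\hat\nabla$ whose only curvature is $[\hat\nabla_u,\hat\nabla_v]=-iB$, with $B=2\pi m/|\Lambda|$ and $m\in\mathbb Z$. The operators

$$T=\hat\nabla_t,\qquad P=-ie^t\hat\nabla_u,\qquad W=-ie^{-t}\hat\nabla_v$$

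obey $[T,P]=P$, $[T,W]=-W$ and $[P,W]=iB$. It follows that

$$\nabla_X=iW+B,\qquad\nabla_Y=T+P+a\tag{2.7}$$

is flat along $E$ for every $a\in\mathbb C$. The flux thus comes with a real mass $B$ along the leaves.

These are all the holomorphic line bundles. Indeed, a function annihilated by $X$ or $X^\dagger$ depends only on $t$. For the trivial bundle this gives $H^0=\mathbb C$ and $H^2=0$, so $H^1$ is spanned by $dt|_E$, which shifts $a$. The invariant section $e^{-t}dz$ shows that $\mathcal K$ is the trivial bundle with $a=-1$.

When $m=0$ the connection $\hat\nabla$ is flat, and we absorb its holonomy around the base into ${\rm Im}\,a$. What remains is an $A$-invariant character $\chi$ of $\Lambda$, of which there are $\lambda+\lambda^{-1}-2$. Sections are expanded in modes $f_\xi(t)e^{i(ku+lv)}$, where $\xi=(k,l)$ runs over

$$\Xi=\{\xi:\ e^{i\xi\cdot\gamma}=\chi(\gamma)\ \text{for all}\ \gamma\in\Lambda\},$$

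a coset of the dual lattice $\Lambda^\vee$.

The identification (2.5) says that $f_{A\xi}(t)=f_\xi(t+\beta)$. Each nonzero $A$-orbit in $\Xi$ therefore contributes one copy of $L^2(\mathbb R)$. The mode $\xi=0$ occurs only for $\chi=1$ and contributes $L^2(\mathbb R/\beta\mathbb Z)$.

The set $\Xi$ lies in an $A$-invariant lattice. On the nonzero vectors of such a lattice $|kl|$ is bounded away from zero, since otherwise powers of $A$ would produce arbitrarily short vectors. We define

$$L_\chi(s)=\sum_{\xi\in(\Xi\setminus0)/A}\frac{{\rm sgn}(k)}{|kl|^s},\qquad{\rm Re}\,s>1.\tag{2.8}$$

The map $\xi\to-\xi$ gives $L_{\chi^{-1}}=-L_\chi$, and in particular $L_1=0$.

## 3 SUSY Theories with One Supercharge

**Matter multiplets.** Let $\delta$ be the supercharge. Its Killing spinor identifies spinors with sections of $E^*$, up to a line bundle. In these twisted variables, a chiral multiplet in an abelian supersymmetric background transforms as [10, 13, 14]

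$$\delta\phi=0,\quad\delta\psi=d_0\phi,\quad\delta F=d_1\psi,\qquad\delta\bar\phi=\rho_0,\quad\delta\rho_2=\bar F,\quad\delta\rho_0=\delta\bar F=0 .\tag{3.1}$$

The fields $\phi,\psi,F$ lie in $\Omega^0,\Omega^1,\Omega^2$ for $\mathcal L=\mathcal K^{q/2}\otimes\mathcal L_{\rm gauge}$. The fermions $\rho_0,\rho_2$ are the components of $\bar\psi$ and are dual to $\Omega^0,\Omega^2$.

The connection on $\mathcal L_{\rm gauge}$ combines the gauge field with $i\sigma$ along the leaves, and its flatness along $E$ is the condition for supersymmetry [9]. On $S^3$ we write $\mathcal L_{\rm gauge}=\mathcal L_{-i\hat\sigma}$, so that $a=\frac q2Q-i\hat\sigma$. On a Sol manifold the R-charge shifts $a$ by $-q/2$.

As in [1], the regulator may be any $\delta$-exact action. Choose a volume form and Hermitian metrics on $E$ and $\mathcal L$. Let $d^\sharp$ be $d_0^\dagger$ plus an arbitrary term of order zero, and take

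$$\delta\!\int(\bar\phi\,d^\sharp\psi+\rho_2F)=\int\big(\bar\phi\,\Delta_0\phi+\bar FF+\rho_0d^\sharp\psi-\rho_2d_1\psi\big),\qquad\Delta_0=d^\sharp d_0 .\tag{3.2}$$

The metric and the auxiliary supergravity fields enter only through $d^\sharp$. A compatible Riemannian metric induces a Hermitian metric on $E$, but we allow all Hermitian metrics.

Take an orthonormal frame $(X,Y)$ with $X$ real and positively oriented along the leaves. The Dirac operator on $\Omega^1$ is

$$D\psi=(i\,d^\sharp\psi,\,-i\,d_1\psi),\tag{3.3}$$

which does not depend on the phase of $Y$. Its symbol at a covector $\xi$ is $\left(\begin{smallmatrix}x&\bar y\\y&-x\end{smallmatrix}\right)$, with $x=\xi(X)$ and $y=\xi(Y)$. Thus $D^2$ is of Laplace type. We define the one-loop determinant $Z(\mathcal L)$ by

$$Z^2=\frac{{\rm Det}\,D^2}{({\rm Det}\,\Delta_0)^2}.\tag{3.4}$$

This is the parity-symmetric regularization [18], and the sign of $Z$ carries the usual parity anomaly. We assume that (2.1) is acyclic and that $\Delta_0$ is invertible, which is automatic for an acyclic complex when $d^\sharp=d_0^\dagger$. Then $D$ has no kernel and has index zero, so it is invertible.

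**Vector multiplets.** The ghost, gauge field and gaugino of the twisted vector multiplet form the complex (2.1) with reversed statistics [13, 14]. Around an abelian background, the root $\alpha$ therefore contributes $Z(\mathcal L_\alpha)^{-1}$, where $\mathcal L_\alpha$ is the associated line bundle. It suffices to compute $Z$.

**Properties of the determinant.** We show the following.

(i) $Z^2$ is independent of the volume form, the Hermitian metrics and $d^\sharp$.

(ii) If $d_0,d_1$ depend holomorphically on parameters in fixed frames, so does $Z^2$.

(iii) For $d^\sharp=d_0^\dagger$ and $\Delta_2=d_1d_1^\dagger$,

$$|Z^2|={\rm Det}\,\Delta_2/{\rm Det}\,\Delta_0 .\tag{3.5}$$

The right side of (3.5) is an analytic torsion, and (i) extends the invariance theorem of Ray, Singer and Schwarz [16] to the phase.

We use the canonical trace ${\rm TR}$ of Kontsevich and Vishik [17, 18]. In odd dimensions it is defined on odd-class operators, which include differential operators, inverses of invertible elliptic ones, and their products. It is cyclic and vanishes on differential operators. It equals ${\rm Tr}(\mathcal O\Delta^{-s})|_{s=0}$ for any invertible $\Delta$ of Laplace type. Denoting a variation by a dot, we therefore have $(\log{\rm Det}\,\Delta)^{\cdot}={\rm TR}(\dot\Delta\Delta^{-1})$.

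Write $D=J\circ(d^\sharp\oplus d_1)$, where $J$ is the bundle isomorphism in (3.3). The inverse of $d^\sharp\oplus d_1$ has the form $(d_0\Delta_0^{-1},G)$ with $G:\Omega^2\to\Omega^1$. Since ${\rm TR}(\dot JJ^{-1})=0$,

$$\tfrac12(\log{\rm Det}\,D^2)^\cdot={\rm TR}(\dot d^\sharp d_0\Delta_0^{-1})+{\rm TR}(\dot d_1G).$$

The first term also appears in the variation of $\log{\rm Det}\,\Delta_0$, and it cancels. We are left with

$$\tfrac12(\log Z^2)^\cdot={\rm TR}(\dot d_1G)-{\rm TR}(d^\sharp\dot d_0\Delta_0^{-1}).\tag{3.6}$$

This is complex linear in $\dot d_0,\dot d_1$, which proves (ii).

For (i), first join $d^\sharp$ to $d_0^\dagger$ within the complex line through them. By the analytic Fredholm theorem, $\Delta_0$ is invertible off a discrete subset of this line, which we avoid. Then vary the metrics, keeping $d^\sharp=d_0^\dagger$. Along both paths (3.6) vanishes.

For (iii), note that $\log|{\rm Det}\,D^2|$ and $\log{\rm Det}\,D^\dagger D$ both have variation $2\,{\rm Re\,TR}(\dot DD^{-1})$. They agree when $D$ is self-adjoint. The same complex line argument joins $D$ to an invertible self-adjoint operator with the same principal symbol, so they always agree. Finally $DD^\dagger$ is unitarily equivalent to $\Delta_0\oplus\Delta_2$, because $d_1d_0=0$. This gives (3.5).

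## 4 Determinants on $S^3$ (Any Foliation)

We first record a factorization, essentially due to Shintani [19], which is also needed in Section 5. Take two sets of data $(z^{(j)},\omega^{(j)})$, $j=1,2$, as in (1.3), and put

$$f(s)=\sum_{n\in\mathbb Z^2_{\ge0}}\Big[\prod_j(n\cdot\omega^{(j)}+z^{(j)})^{-s}-\prod_j(n\cdot\omega^{(j)}+z^{(j)*})^{-s}\Big].$$

Let $z_\theta,\omega_\theta$ interpolate linearly between the two sets. Feynman parametrization gives

$$f(s)=\frac1{\Gamma(s)^2}\int_0^1[\theta(1-\theta)]^{s-1}I(2s;z_\theta,\omega_\theta)\,d\theta .$$

Near $s=0$, the function $I$ is holomorphic in $s$ and smooth in $\theta$. The integral thus has only a simple pole, which comes from the two endpoints. Hence $f(0)=0$ and

$$f'(0)=\log S(z^{(1)}|\omega^{(1)})+\log S(z^{(2)}|\omega^{(2)}).\tag{4.1}$$

**Matter multiplets.** Start with $\kappa=0$. By (i) we may use the round measure and declare the frame (2.4) orthonormal. Then

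$$\Delta_0=|K+a|^2+Y^\dagger Y,\qquad\Delta_2=|K+a-Q|^2+YY^\dagger .$$

The operator $K$ is normal and commutes with $Y^\dagger Y$ and $YY^\dagger$. The operator $Y$ raises $K$ by $Q$, so it pairs eigenmodes of $\Delta_0$ and $\Delta_2$ with equal eigenvalues, as in [1]. The unpaired modes lie in $\ker Y$ and $\ker Y^\dagger$. With $\omega=(b,b^{-1})$ we obtain

$$\zeta_{\Delta_0}(s)-\zeta_{\Delta_2}(s)=\sum_n\big[\,|n\cdot\omega+a|^{-2s}-|n\cdot\omega+Q-a|^{-2s}\big].$$

For $0<{\rm Re}\,a<{\rm Re}\,Q$ the complex is acyclic. Applying (4.1) to $(a,\omega)$ and $(\bar a,\bar\omega)$, and using (3.5), gives $|Z^2|=|S(a|\omega)|^2$.

By (ii), $Z^2/S^2$ is holomorphic in $(a,b)$. It has modulus one, so it is constant. At $b=1$ the real unit vector along the leaves is $iK$, and

$$D=\begin{pmatrix}K+\bar a&iY^\dagger\\-iY&Q-a-K\end{pmatrix}$$

is self-adjoint for real $a$. There $Z^2$ and $S^2$ are both positive, so the constant is $1$. The equality extends by analytic continuation to all $a$ away from the zeros and poles of $S$.

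Now let $b^2=n$ and let $\kappa$ be small. Every nonzero orbit of the real flow $V+\bar V$ meets $S^3$ exactly once. The pair $(E,\mathcal L_a)$ is therefore defined on the orbit space, and parallel transport along the flow identifies different cross sections.

Rescaling $z_1$ rescales $\kappa$, so all small $\kappa\neq0$ give isomorphic pairs. By (i) they have the same $Z^2$. If $a$ is not a zero or pole of $S$, the complex is acyclic at $\kappa=0$, and $Z^2$ is continuous there. It thus equals its value at $\kappa=0$.

We conclude that, for every THF on $S^3$, every compatible metric and every holomorphic line bundle,

$$Z(\mathcal L_a)=\pm\,s_b\big(i(\tfrac Q2-a)\big)\tag{4.2}$$

as a meromorphic function of $a$. Setting $a=\frac q2Q-i\hat\sigma$ gives the first formula of (1.1).

**Vector multiplets.** The difference equations of the double sine function give

$$[S(a|\omega)S(-a|\omega)]^{-1}=-4\sin(\pi ba)\sin(\pi b^{-1}a).$$

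At $a=-i\hat\sigma\alpha$ this is the second formula of (1.1).

## 5 Determinants on Sol Manifolds

Here no Killing vector is available to pair the eigenmodes. Instead we use (i) to make the base circle long compared with the fibre. The idea goes back to the computation of eta invariants of these manifolds by Atiyah, Donnelly and Singer [22].

Take the volume form $du\,dv\,dt$, and declare $(h^{-1}X,hY)$ orthonormal, where $h>0$ is small. Put $r={\rm Re}\,a$. For $d^\sharp=d_0^\dagger$, equations (2.2) and (2.7) give

$$\begin{aligned}\Delta_0&=H(r-\tfrac12)+B^2/h^2+h^2(r-\tfrac14),\\ \Delta_2&=H(r+\tfrac32)+B^2/h^2-h^2(r+\tfrac54),\\ H(\gamma)&=-h^2(T+i\,{\rm Im}\,a)^2+h^2(P+\gamma)^2+h^{-2}W^2 .\end{aligned}\tag{5.1}$$

The operator $H(\gamma)$ is the Laplacian of the metric $g_h$ with orthonormal frame $(h\partial_t,\,he^t\partial_u,\,h^{-1}e^{-t}\partial_v)$, coupled to the connection $\hat\nabla+i\gamma e^{-t}du+i\,{\rm Im}\,a\,dt$. The Riemann curvature is $O(h^2)$, and the field strength has orthonormal components of size $|B|$ and $h^2|\gamma|$. All their covariant derivatives are bounded.

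A lattice vector $(u,v)$ has squared length at least $2|uv|$ in every fibre, so the injectivity radius is bounded below. The heat kernel expansion [26] therefore holds with a remainder uniform in $h$:

$${\rm Tr}\,e^{-\tau H(\gamma)}=\frac{|\Lambda|\beta}{h(4\pi\tau)^{3/2}}\big[1+c_1\tau+c_2\tau^2+c_3\tau^3+O(\tau^4)\big],\qquad\tau\le1 .\tag{5.2}$$

Here $c_1=O(h^2)$ is independent of $\gamma$, $c_2=-B^2/6+O(h^4)$, and $c_3=O(1)$. When $B=0$, scaling gives $c_j=O(h^{2j})$. Below, $C$ and $c$ denote positive constants independent of $h$ and $\tau$.

**Matter multiplets without flux.** Let $m=0$. On nonzero Fourier modes $W$ is injective, so only $\xi=0$ can carry cohomology. This mode is present when $\chi=1$. On it $\Delta_0$ and $\Delta_2$ are operators on a circle, with determinants $|2\sinh\frac\beta2a|^2$ and $|2\sinh\frac\beta2(a+1)|^2$ for every $h$.

Let $\theta_h(\tau)$ be the trace of $e^{-\tau\Delta_0}-e^{-\tau\Delta_2}$ over the nonzero modes. Their contribution to $\log|Z^2|$ is the finite part of $\int_0^\infty\theta_h\,d\tau/\tau$. It is independent of $h$, so we may evaluate it as $h\to0$. We split the integral at $\tau=\sqrt h$.

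The zero mode contributes $O(h\tau^{1/2})$ to the difference of heat traces. Hence (5.2) gives, for $\tau\le1$,

$$\theta_h(\tau)={\rm const}\cdot h\,\tau^{-1/2}+O\big(h\,\tau^{1/2}+h^{-1}\tau^{5/2}\big).$$

The finite part of the integral over $(0,\sqrt h)$ is therefore $O(h^{1/4})$.

For larger $\tau$ we work orbit by orbit. Gauge away ${\rm Im}\,a$ on the line and translate $t$ by $\log h$. Then $\Delta_0$ and $\Delta_2$ are the members $\nu=0$ and $\nu=1$ of the family $-h^2\partial_t^2+U_\nu$, where

$$U_\nu=U+h(2r-1+4\nu)ke^t+h^2\big(r^2+\nu(2r+1)\big),\qquad U=k^2e^{2t}+l^2e^{-2t}.$$

Let $w$ be the standard Brownian bridge on $[0,1]$. The Feynman–Kac formula reads

$${\rm Tr}\,e^{-\tau(-h^2\partial_t^2+U_\nu)}=\frac1{h\sqrt{4\pi\tau}}\;\mathbb E\int dt\,\exp\Big(-\tau\int_0^1U_\nu\big(t+h\sqrt{2\tau}\,w_s\big)\,ds\Big).$$

Put $M_j=\int_0^1e^{jh\sqrt{2\tau}w_s}ds$. By the Cauchy–Schwarz inequality,

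$$\varrho=M_1/\sqrt{M_2}\le1,\qquad R=M_2M_{-2}\ge1 .$$

We write the difference of the two traces as the integral of a $\nu$-derivative, and shift $t$ by $-\frac12\log M_2$. The factor $1/h$ cancels, and the orbit contributes

$$\sqrt{\frac\tau{4\pi}}\int_0^1d\nu\;\mathbb E\int dt\,\big(4\varrho ke^t+h(2r+1)\big)\,e^{-\tau\tilde U},\tag{5.3}$$

$$\tilde U=k^2e^{2t}+R\,l^2e^{-2t}+h(2r-1+4\nu)\varrho ke^t+h^2\big(r^2+\nu(2r+1)\big).$$

Since $U\ge2|kl|\ge c$, for small $h$ we have $\tilde U\ge U/2$ and $|\tilde U-U|\le(Ch+R-1)U$. The integrand of (5.3) thus differs from $4ke^te^{-\tau U}$ by at most

$$C\big(h+(1-\varrho)+(R-1)\big)\sqrt U\,(1+\tau U)\,e^{-\tau U/2}.$$

With $\epsilon=h\sqrt{2\tau}\max|w|$, we have $R\le e^{4\epsilon}$ and $\varrho\ge e^{-2\epsilon}$. The maximum of $|w|$ has Gaussian tails, so

$$\mathbb E(1-\varrho)+\mathbb E(R-1)\le Ch\sqrt\tau\,e^{Ch^2\tau}.$$

Summing over orbits and integrating over $t\in\mathbb R$ is the same as summing over $\Xi\setminus0$ and integrating over $t\in[0,\beta]$. On that interval,

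$$\sum_{\xi\neq0}\sqrt U\,(1+\tau U)\,e^{-\tau U/2}\le C\tau^{-3/2}e^{-c\tau}.$$

Combining these bounds, we obtain for small $h$ and all $\tau>0$

$$|\theta_h(\tau)-\Theta(\tau)|\le Ch\,\tau^{-1}e^{-c\tau},\tag{5.4}$$

where

$$\Theta(\tau)=2\sqrt{\frac\tau\pi}\int_0^\beta dt\sum_{\xi\in\Xi}ke^te^{-\tau U}=\sum_{\xi\in(\Xi\setminus0)/A}{\rm sgn}(k)\,e^{-2\tau|kl|}.\tag{5.5}$$

The last step uses $\int_0^\infty e^{-\tau(y^2+p^2/y^2)}dy=\frac12\sqrt{\pi/\tau}\,e^{-2\tau|p|}$. By (5.4), replacing $\theta_h$ with $\Theta$ on $(\sqrt h,\infty)$ changes the integral by $O(\sqrt h)$.

The summand $ke^te^{-\tau U}$ is odd in $\xi$, so Poisson summation shows that $\Theta$ vanishes to all orders as $\tau\to0$. Its Mellin transform is $2^{-s}\Gamma(s)L_\chi(s)$. Hence $L_\chi$ is entire, $L_\chi(0)=0$, and $L_\chi'(0)=\int_0^\infty\Theta\,d\tau/\tau$. Letting $h\to0$, we find that the nonzero modes contribute exactly $L_\chi'(0)$ to $\log|Z^2|$.

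It remains to fix the phase. For real $a$,

$$D=\begin{pmatrix}W/h&ih(-T+P+a)\\-ih(T+P+a+1)&-W/h\end{pmatrix}.$$

After conjugation by ${\rm diag}(1,i)$, this is a real operator in each Fourier sector. Its nonreal eigenvalues come in conjugate pairs, so ${\rm Det}\,D^2>0$ and $Z^2>0$. By (ii), the modulus and this positivity determine $Z^2$ for all $a$. Since $L_1=0$, we obtain

$$Z=\pm\frac{\sinh\frac\beta2(a+1)}{\sinh\frac\beta2a}\quad(\chi=1),\qquad Z=\pm\,e^{\frac12L_\chi'(0)}\quad(\chi\ne1).\tag{5.6}$$

**Double sine form.** Let $\chi\neq1$. We rewrite (5.6) by the cone method of Shintani [19] and Yamamoto [20].

Choose $e,e'\in\Lambda^\vee$ in the quadrants $k,l>0$ and $k>0>l$, such that the lines through them miss $\Xi$. This is possible. Normalize $\det$ on a basis of $\Lambda^\vee$ and fix $\xi_0\in\Xi$. The line through $e$ can meet $\Xi$ only if $\det(e,\xi_0)\in\mathbb Z$, and this condition defines a proper sublattice.

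Let $\mathcal C=\langle e_1,e_2\rangle$ be the open cone spanned by two lattice vectors whose lines miss $\Xi$. For a linear form $\varphi$ positive on $e_1$ and $e_2$, define

$$\begin{aligned}\Sigma_\varphi(\mathcal C)&=\frac d{ds}\Big[\sum_{\xi\in\Xi\cap\mathcal C}\varphi(\xi)^{-s}-\sum_{\xi\in\Xi\cap(-\mathcal C)}\varphi(-\xi)^{-s}\Big]_{s=0}\\ &=\sum_x\log S\big(x_1\varphi(e_1)+x_2\varphi(e_2)\,\big|\,\varphi(e_1),\varphi(e_2)\big).\end{aligned}$$

The last sum runs over $x\in(0,1)^2$ with $x_1e_1+x_2e_2\in\Xi$. The first expression shows that $\Sigma_\varphi$ is additive under subdivision of cones and that $\Sigma_{-\varphi}(-\mathcal C)=-\Sigma_\varphi(\mathcal C)$. The scale invariance of $S$ shows that $\Sigma_k$ and $\Sigma_l$ are $A$-invariant.

Put $\mathcal C_1=\langle e,Ae\rangle$ and $\mathcal C_2=\langle e',Ae'\rangle$. The four cones $\pm\mathcal C_1,\pm\mathcal C_2$ together contain exactly one point of each orbit in $\Xi$. So (4.1) gives

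$$L_\chi'(0)=\Sigma_k(\mathcal C_1)+\Sigma_l(\mathcal C_1)+\Sigma_k(\mathcal C_2)+\Sigma_{-l}(\mathcal C_2).$$

Up to edges, we have the two subdivisions

$$\langle e',e\rangle=\mathcal C_2\cup A\langle e',e\rangle\cup\mathcal C_1,\qquad A\langle e,-e'\rangle=\mathcal C_1\cup\langle e,-e'\rangle\cup(-\mathcal C_2).$$

The first implies $\Sigma_k(\mathcal C_1)+\Sigma_k(\mathcal C_2)=0$, and the second implies $\Sigma_{-l}(\mathcal C_2)=\Sigma_l(\mathcal C_1)$. Hence $L_\chi'(0)=2\Sigma_l(\mathcal C_1)$. Since $l(Ae)=l(e)/\lambda$, this reads

$$Z=\pm\prod_{\substack{x\in(0,1)^2\\x_1e+x_2Ae\,\in\,\Xi}}s_b\Big(i\big(\tfrac12-x_1\big)b+i\big(\tfrac12-x_2\big)b^{-1}\Big),\qquad b^2=\lambda .\tag{5.7}$$

The determinant on a Sol manifold is thus a finite product of ellipsoid determinants, with the squashing fixed by the monodromy. When $\Xi$ comes from a ray class of $\mathbb Q(\lambda)$, it is a power of the Stark–Shintani invariant. These invariants were recently proved to be algebraic by Radchenko and Wheeler [21].

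For example, let $\Lambda^\vee=\mathbb Ze+\mathbb ZAe$ and ${\rm tr}\,A=N+2$, so that $b-b^{-1}=\sqrt N$. The nontrivial characters correspond to $x=(j/N,1-j/N)$ with $0<j<N$, and

$$Z=\pm\,s_b\Big(\frac{i(N-2j)}{2\sqrt N}\Big).$$

For $N=3$ and $j=1$, the special value given in [21] yields $Z^2=\frac14\big(1+\sqrt{21}-\sqrt{6+2\sqrt{21}}\big)$.

**Matter multiplets with flux.** Let $m\ne0$. Then $\nabla_X$ is invertible, and the complex is acyclic for all $a$. The operators (5.1) have the form $H+\mu^2$ with $\mu\sim|B|/h$ large. The range $\tau\ge1$ is exponentially suppressed, so (5.2) gives

$$\log{\rm Det}(H+\mu^2)=-\frac{|\Lambda|\beta}{h(4\pi)^{3/2}}\Big[\Gamma(-\tfrac32)\mu^3+c_1\Gamma(-\tfrac12)\mu+c_2\Gamma(\tfrac12)\mu^{-1}+O(\mu^{-3})\Big].\tag{5.8}$$

The two values of $\mu^2$ in (5.1) differ by $h^2(2r+1)$. Only the $\mu^3$ term survives in the difference as $h\to0$, and

$$\log|Z^2|=\frac{|\Lambda|\beta|B|}{4\pi}(2r+1)=|m|\beta\,(r+\tfrac12).$$

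By (ii), $Z^2$ is a constant phase times $\lambda^{|m|(a+\frac12)}$.

To find the phase, set $a=-\frac12$ and use (i) to choose $d^\sharp=(h^{-1}\nabla_X^\dagger,\,h(\nabla_Y+1)^\dagger)$. Then $\Delta_0$ is $H(-\frac12)+B^2/h^2-h^2/4$ with $T$ replaced by $T-\frac12$. It is invertible for small $h$. The replacement is a flat complex twist of size $O(h)$, which leaves the real coefficients in (5.8) unchanged. So the phase of ${\rm Det}\,\Delta_0$ tends to zero.

The Dirac operator becomes

$$D=\mathcal D_h+i\mu,\qquad\mu=B/h,\qquad\mathcal D_h=-ihT\sigma_1-h(P+\tfrac12)\sigma_2+h^{-1}W\sigma_3 ,$$

where $\sigma_i$ are the Pauli matrices. The frame of $g_h$ is divergence free, and its structure constants have no totally antisymmetric part. Hence $\mathcal D_h$ is the spin Dirac operator of $g_h$ coupled to $\hat\nabla+\frac i2e^{-t}du$.

Put $\mathcal E(\tau)={\rm Tr}(\mathcal D_he^{-\tau\mathcal D_h^2})$. By the local cancellation theorem of Bismut and Freed [24] and the uniformity of the heat expansion, $|\mathcal E(\tau)|\le Ch^{-1}\min(\sqrt\tau,1)$. The variation formula of Section 3 gives

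$$\partial_\mu\arg{\rm Det}(\mathcal D_h+i\mu)^2=2\,{\rm TR}\frac{\mathcal D_h}{\mathcal D_h^2+\mu^2}=2\int_0^\infty e^{-\tau\mu^2}\mathcal E(\tau)\,d\tau .$$

As $\mu\to0$, each zero mode contributes a phase $\pi$. The eta invariant is $\eta=\pi^{-1/2}\int_0^\infty\tau^{-1/2}\mathcal E\,d\tau$, and we write $\hat\eta=\eta+\dim\ker$. Integrating in $\mu$, we get modulo $2\pi$

$$\arg{\rm Det}\,D^2={\rm sgn}(m)\Big[\pi\hat\eta(\mathcal D_h)-\sqrt\pi\int_0^\infty\tau^{-1/2}\,{\rm erfc}(|\mu|\sqrt\tau)\,\mathcal E(\tau)\,d\tau\Big].$$

The integral is $O(h^{-1}\mu^{-2})=O(h)$.

By the Atiyah–Patodi–Singer theorem [25], $\hat\eta$ varies modulo $2$ only through the gauge and gravitational Chern–Simons terms. Removing the shift $\frac12e^{-t}du$ leaves the first unchanged, because the wedge product of $du$ with the field strength vanishes. Changing $h$ leaves the second unchanged. Indeed its variation is an invariant three-form on the universal cover, and must vanish because the reflection $u\to-u$ preserves every $g_h$.

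Letting $h\to0$, we conclude that

$$Z^2=e^{i\pi\,{\rm sgn}(m)\hat\eta(\mathcal D)}\,\lambda^{|m|(a+\frac12)},\qquad\mathcal D=-iT\sigma_1-P\sigma_2+W\sigma_3 .\tag{5.9}$$

Together with (5.6), this proves (1.2).

**Vector multiplets.** Dualizing the line bundle sends $(m,\chi,a)$ to $(-m,\chi^{-1},-a)$. It preserves the spectrum of $\mathcal D$, by charge conjugation. A pair of roots $\pm\alpha$, with $\mathcal L_\alpha$ labelled by $(m,\chi,a)$, therefore contributes

$$Z_{\rm vec}=\pm\begin{cases}\dfrac{\sinh^2\frac\beta2a}{\sinh\frac\beta2(a+1)\,\sinh\frac\beta2(a-1)}&m=0,\ \chi=1,\\[3mm]1&m=0,\ \chi\ne1,\\[1mm]\lambda^{-|m|/2}&m\ne0 .\end{cases}\tag{5.10}$$

As a check, two chiral multiplets paired by a superpotential mass take values in $\mathcal L$ and $\mathcal K\otimes\mathcal L^{-1}$. The second bundle has labels $(-m,\chi^{-1},-1-a)$. In all three cases of (1.2) the two determinants multiply to $\pm1$, as they should.

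## 6 Concluding Remarks

Aganagic, Costello, McNamara and Vafa [13] argued that, when there is a real mass along the leaves, only closed leaves contribute to the matter determinant. A Sol manifold has no closed leaves, and by (2.7) such a mass requires flux. Accordingly (5.9) has no zeros or poles and is of Chern–Simons form. Without flux their assumption fails, and (5.6) and (5.7) show that the dense leaves do contribute.

The full partition function of a gauge theory on a Sol manifold should be a sum over line bundles and a contour integral over $\lambda^a$. Deriving it requires a treatment of the Cartan zero modes and of the signs of $Z$, and for nonabelian groups also of nonabelian saddle points. We have not done this.

We end with a conjecture. The finite quantum dilogarithm of [21] is a function on a group of order ${\rm tr}\,A-2$, which is the number of characters $\chi$. It is assigned the two values $\lambda^{\pm1/2}$ at the identity, and these are the limits of the first formula in (5.6) as ${\rm Re}\,a\to\pm\infty$. We conjecture that its Fourier and five-term identities express the equality of partition functions on Sol manifolds for the two basic mirror pairs: $U(1)_{1/2}$ with one chiral multiplet and a free chiral multiplet, and SQED with one flavour and the XYZ model.
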